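\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,lmodern,xspace,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\sync}{\textsc{Synchronized Planarity}\xspace}
\newcommand{\cplan}{\textsc{Clustered Planarity}\xspace}
\newcommand{\refine}{\texttt{Refine}\xspace}
\newcommand{\expose}{\texttt{Expose}\xspace}
\newcommand{\shortcut}{\texttt{Shortcut}\xspace}
\newcommand{\derive}{\texttt{Derive}\xspace}
\newcommand{\mysection}[1]{\smallskip\noindent\textbf{#1}}

\title{Synchronized Planarity in Polylogarithmic Time\\ with Linearly Many Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  \sync asks for a planar embedding in which prescribed pairs of vertices
  have opposite rotations. It is a common generalization of many
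  constrained planarity problems. We give a deterministic parallel
  algorithm that decides an instance with $m$ edges, and constructs an
  embedding if there is one, in $O(\log^4 m)$ time on $O(m)$ processors.
  The algorithm thus has near-linear work and polylogarithmic depth at the
  same time. The same bounds follow for clustered planarity (in terms of
  the size of the drawing), for simultaneous planarity of two graphs with a
  connected shared graph, for atomic embeddability, and for thickenability
  of 2-complexes. The published algorithms for these problems are
  sequential and take at least quadratic time in the worst case.
\end{abstract}

\section{Introduction}

Many variants of planarity ask for an embedding in which the cyclic orders
of edges at different places agree. In \cplan, the edges leaving a cluster
must have the same order seen from the inside and from the outside. In
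\textsc{Simultaneous Embedding with Fixed Edges} (SEFE), two graphs must
order their shared edges alike. In \textsc{Thickenability}, the triangles
at an edge of a 2-complex must be ordered consistently at the two ends of
that edge. Bl\"asius, Fink and Rutter~\cite{BFR} isolated this common core
as the problem \sync, in which \emph{pipes} tie together the rotations of
pairs of vertices, and solved it in quadratic time.

This raises the question of how much more synchronization costs than
planarity itself. Planarity can be tested, and an embedding found, in
logarithmic time with a linear number of processors~\cite{RR}. The
published algorithms for \sync look very different. They rewrite the
instance by a long sequence of local steps, and each step works on pipes
that were created by earlier ones. We show that this dependence can be
removed at almost no cost in total work.

\begin{theorem}\label{thm:main}
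  \sync on instances with $m$ edges can be decided by a deterministic CRCW
  PRAM in $O(\log^4 m)$ time with $O(m)$ processors. For a positive
  instance, a valid embedding is computed within the same bounds.
\end{theorem}

By the usual simulation, $p\le m$ processors need $O((m/p)\log^4 m)$ time.
This is optimal up to the polylogarithmic factor for every such $p$.

\subsection{Technical Contribution}

Our algorithm works in $O(\log m)$ phases, each of which roughly halves the
maximum degree. Pipes of high degree line up in paths and cycles, and a
phase eliminates all of them at once. There are three difficulties.

The first is that such a chain of pipes may need linearly many local steps.
Think of a path that spirals many times around a cycle of three clusters:
local steps shorten it only at its ends. We describe a chain by a digraph,
so that one round of local steps becomes a purely combinatorial
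\emph{derivative} of this digraph. All iterated derivatives together can
have quadratic size, but their non-trivial parts have linear total size. We
compute these parts by divide and conquer on time
(Section~\ref{sec:trace}). This predicts the entire rewriting process
without looking at any embedding.

The second difficulty is size. The predicted process ignores the
restrictions that planarity puts on rotations, and therefore enlarges the
instance by a constant factor. Over all phases this would be a polynomial
blow-up. We cut time into epochs of logarithmic length and propagate the
restrictions exactly within each epoch. Only the boundaries between epochs
then cause a significant overhead, and the total growth of the relevant
potential is bounded by a constant (Section~\ref{sec:potential}).

The third difficulty is to construct the embedding, since undoing the steps
one by one is again sequential. We extract from each step a few auxiliary
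edges, move all of them back to the start by pointer jumping, and read off
the rotations from face boundaries (Section~\ref{sec:embedding}).

\subsection{Related Work}

\cplan goes back to Lengauer~\cite{Lengauer} and to Feng, Cohen and
Eades~\cite{FCE}. Fulek and T\'oth~\cite{FT}, building on an idea of
Carmesin~\cite{Carmesin}, gave the first polynomial-time algorithm for it,
via \textsc{Atomic Embeddability}. Bl\"asius, Fink and Rutter~\cite{BFR}
reduced the running time to $O(m^2)$, and Fink and Rutter~\cite{FR} refined
this to $O(m\Delta)$ for maximum pipe degree $\Delta$. Recently, Fink,
Pfretzschner and Rutter~\cite{FPR} solved SEFE for two arbitrary graphs in
cubic time through an extension of \sync.

For ordinary planarity, Ja'Ja' and Simon~\cite{JS} achieved polylogarithmic
time with polynomially many processors. Klein and Reif~\cite{KR} reduced
the number of processors to linear, and Ramachandran and Reif~\cite{RR}
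reduced the time to $O(\log n)$. Theorem~\ref{thm:main} is the counterpart
of the Klein--Reif theorem for \sync. The closest earlier parallel result
is due to Dahlhaus~\cite{Dahlhaus}, who treats clustered graphs in which
every cluster is connected. We know of no published parallel algorithm for
disconnected clusters.

Our derivative adapts an operation used for approximating maps of graphs by
embeddings. It originates with Minc~\cite{Minc} and was developed
in~\cite{Skopenkov,CDPP,FK,AFT}. Its description by components of windows
(Lemma~\ref{lem:jump}) is akin to the truncated smoothing of Reeb
graphs~\cite{dSMP,CMO}. Our three basic operations are variants of those
in~\cite{BFR}; see Section~\ref{sec:comparison}.

\section{Preliminaries}

Undirected graphs are loop-free multi-graphs, and the input has no isolated
vertices. A vertex is \emph{large} if its degree is at least~4. Its
\emph{weight} is $\|v\|=\max\{\deg(v)-3,0\}$.

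\mysection{Parallel Primitives.}
We use a priority CRCW PRAM. A \emph{primitive} is a computation that takes
$O(\log N)$ time with $O(N)$ processors on inputs of size $N$. The
following are primitives: sorting, prefix sums, pointer jumping, Euler
tours and lowest common ancestors~\cite{JaJa}; connected components and
minimum spanning forests~\cite{AS}; blocks~\cite{TV}; triconnected
components~\cite{FRT}; and planarity testing with embedding~\cite{RR}. A
constant number of primitives again forms a primitive.

\mysection{The Synchronized Planarity Problem.}
The \emph{rotation} of a vertex is the cyclic order of its edges, and an
\emph{embedding} is a planar rotation system. An instance consists of a
graph $G$ with \emph{P-vertices} and \emph{Q-vertices} and of two kinds of
constraints~\cite{BFR}. The Q-vertices have reference rotations and are
partitioned into cells. In each cell, either all vertices must have their
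reference rotation or all must have its reverse. A \emph{pipe} consists of
two P-vertices and a bijection between their edges, and it requires their
rotations to be opposite under this bijection. Each vertex is in at most
one pipe, and is then called \emph{matched}. An embedding that satisfies
all constraints is \emph{valid}. Pipes of degree at most~2 impose nothing,
and we drop them freely.

We use that a permutation $\pi$ preserves some cyclic order if and only if
all its cycles have the same length~\cite[Lemma~2.2]{BR}. For
representatives $r_1,\dots,r_k$ of the cycles, one such order is
$r_1,\dots,r_k,\pi(r_1),\dots,\pi(r_k),\pi^2(r_1),\dots$

\mysection{Joins and Splits.}
The \emph{join} of two disjoint graphs along a pipe deletes the two matched
vertices and fuses corresponding edges. Embeddings that satisfy the pipe
join to an embedding. The inverse operation \emph{splits} a graph at a cut.
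Every embedding of the joined graph arises from embeddings that satisfy the
pipe if both sides of the cut are connected, and also if every edge crosses
the cut~\cite[Lemmas~1 and~2]{BFR}.

\mysection{Trees.}
Let $A$ be a set of edges at a vertex. A \emph{tree on $A$} is a tree $T$
with each edge of $A$ attached to one of its vertices. Degrees in $T$
include the attached edges. A cyclic order of $A$ \emph{fits} $T$ if it is
the order of $A$ around some embedding of $T$. Equivalently, for each edge
of $T$, the edges of $A$ on one side of it are consecutive. We call $T$
\emph{proper} if it is a single vertex or all its degrees are at least~3.
Since $\sum_{x\in T}(\deg(x)-2)=|A|-2$, a proper tree has size $O(|A|)$
and satisfies
\begin{equation}\label{eq:tree}
  \textstyle\sum_{x\in T}\|x\|\le\max\{|A|-3,0\}.
\end{equation}

\mysection{Strands and Embedding Trees.}
A \emph{strand} between vertices $v\neq w$ is an edge $vw$, or a component
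of $G-\{v,w\}$ adjacent to both, together with its edges to $v$ and $w$.
Let $t(v,w)$ be the number of strands. If $G$ is planar, the possible
rotations of $v$ within one block are represented by a PQ-tree, which can
be read off the triconnected components~\cite[Section~2.5]{BR}. We replace
each Q-node by a cubic tree that its order fits, and call the result the
\emph{embedding tree} of $v$ in this block. It is proper, and the rotation
of $v$ in the block fits it in every embedding.

The large vertices in the embedding trees of $v$ correspond one-to-one to
the vertices $w$ with $t(v,w)\ge4$. The tree vertex for $w$ has one branch
for each strand, and this branch carries exactly the edges of $v$ in that
strand. Computing all embedding trees with this correspondence is a
primitive.

A large vertex $v$ is \emph{plain} if it lies in a single block and its
embedding tree is a single vertex. Then $t(v,w)=\deg(v)$ for a unique $w$,
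the \emph{partner} of $v$. If $w$ is plain too, then $v$ and $w$ are
\emph{twins}. In every embedding, twins have opposite rotations under the
bijection given by their strands. Permuting the strands realizes any such
pair of rotations and changes no other rotation.

\begin{lemma}\label{lem:stable}
  In a planar graph, replace a vertex by its embedding trees, one for each
  block, or replace two twins by copies of the same cubic tree. Then the
  embedding trees of all other vertices are unchanged, and every new large
  vertex is plain.
\end{lemma}
\begin{proof}
  Each block turns into a block. Every embedding of a new block contracts
  to an embedding of the old one. Conversely, every embedding of the old
  block expands to one of the new block, in the case of twins after
  permuting their strands. Hence the possible rotations of the other
  vertices in their blocks are unchanged. A new large vertex lies in one
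  block and stems from a P-node, so all its rotations occur.
\end{proof}

\section{The Parallel Algorithm}

We first describe the decision algorithm and turn to the embedding in
Section~\ref{sec:embedding}. Whenever we need embedding trees, we test
planarity first and reject if the test fails.

\subsection{High-Level Algorithm}

An instance is \emph{normal} if every large vertex is matched. To make the
input normal, replace each large Q-vertex by a cubic tree of Q-vertices in
the same cell, whose reference rotations induce the old one. Match each
unmatched large P-vertex of degree $d$ with the center of a new star
$K_{1,d}$. This yields an equivalent instance of size $O(m)$.

The \emph{potential} $\Phi$ of a normal planar instance is the total weight
of its large vertices that are not plain. The following lemma is proved in
Sections~\ref{sec:basic}--\ref{sec:potential}. Throughout, $m$ is the
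number of edges of the original input and $K=\lceil\log_2m\rceil$.

\begin{lemma}[Phase]\label{lem:phase}
  Consider a normal planar instance without twins, with maximum degree
  $\Delta\ge4$, potential $\Phi=O(m)$ and $O(m\log m)$ edges. In
  $O(\log^3m)$ time with $O(m)$ processors, we can correctly reject it or
  compute an equivalent normal planar instance without twins that has
  maximum degree at most $\Delta/2+1$, potential at most
  $(1+48/\Delta+8/K)\,\Phi$, and $O(\Phi)$ additional edges.
\end{lemma}

We apply phases until the maximum degree is at most~3. The remaining
instance is a system of parity constraints (Section~\ref{sec:cubic}).

\subsection{Three Basic Operations}\label{sec:basic}

\refine takes a pipe and a tree $T$ such that, in every valid embedding,
the rotation at the pipe fits $T$. It replaces both matched vertices by
copies of $T$ and connects corresponding tree vertices by pipes.

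\expose takes a matched vertex $u$ and, for each block at $u$, a tree that
the rotation of $u$ in this block fits in every embedding. It replaces $u$
by the forest $F$ of these trees. It then adds a new component, consisting
of a copy of $F$ whose attached edges all end in one vertex, the
\emph{apex}. The apex takes over the pipe of $u$, and each vertex of $F$ is
matched with its copy.

\shortcut takes a set of pairs of matched twins. Together with the pipes,
these pairs form alternating paths and cycles. Each path is replaced by one
pipe between its end vertices, with the composed bijection. For each cycle,
the composed bijection is a permutation. We reject unless it preserves a
cyclic order, and otherwise delete the pipes of the cycle. Finally, each
pair of twins is replaced by two unmatched copies of a cubic tree.

\begin{lemma}\label{lem:basic}
  Each of the three operations yields an equivalent instance. Applying one
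  of them at many places simultaneously is a primitive, and so is
  translating a valid embedding back.
\end{lemma}
\begin{proof}
  For \refine, expand one matched vertex into an embedded copy of $T$ and
  the other into its mirror image. Conversely, contracting two mirrored
  copies gives opposite rotations.

  For \expose, split off each component of $G-u$ adjacent to $u$. Within
  the component of $u$, both sides of each such cut are connected, so every
  embedding can be split. Now refine the new pipes with the given trees. To
  go back, $u$ receives the rotation of the apex and all other vertices
  keep their rotations.

  For \shortcut, each pipe and each pair of twins reverses the rotation. A
  path has an odd number of these links and a cycle has an even number, so
  the new conditions are necessary. If they hold, we propagate a rotation
  along each path or cycle and realize it by permuting strands. The cubic
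  trees impose nothing, again because strands can be permuted.

  All steps need only local changes, sorting, Euler tours and pointer
  jumping.
\end{proof}

By Lemma~\ref{lem:stable}, applying \shortcut to all twins of a normal
planar instance leaves a normal planar instance with the same potential and
without twins. The potential then bounds the total size of the large pipes.

\begin{lemma}\label{lem:size}
  In a normal planar instance without twins, the large vertices have total
  degree at most $8\Phi$.
\end{lemma}
\begin{proof}
  The partner $w$ of a plain vertex is large and not plain. The plain
  vertices with partner $w$ correspond to distinct vertices of the same
  degrees in the embedding trees of $w$. By~\eqref{eq:tree}, their total
  weight is at most $\|w\|$. So the total weight of all vertices is at most
  $2\Phi$, and $\deg(v)\le4\|v\|$ for every large $v$.
\end{proof}

\subsection{From Heavy Pipes to Rings}

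Fix an instance as in Lemma~\ref{lem:phase}. A vertex or pipe is
\emph{heavy} if its degree exceeds $\Delta/2+1$, and \emph{light}
otherwise. Heavy vertices are large and hence matched. Let $M$ be the total
degree of the heavy pipes. By Lemma~\ref{lem:size}, $M\le4\Phi$.

Our digraphs may have loops and parallel arcs, and we discard their
isolated vertices. A vertex is a \emph{through vertex} if it has both an
in-arc and an out-arc. It is \emph{regular} if it has exactly one of each.

A \emph{ring} consists of a digraph $\Gamma$ and a collection of proper
trees. The vertices of $\Gamma$ are divided into \emph{levels} $V_i$,
$i\in\mathbb Z/\ell\mathbb Z$, and the arcs into \emph{layers} $E_i$, where
arcs of $E_i$ lead from $V_i$ to $V_{i+1}$. Each vertex with in-arcs has an
\emph{in-tree} on these arcs, and each vertex with out-arcs has an
\emph{out-tree} on these arcs. For a through vertex, each of its two trees
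has one more attached edge, its \emph{root edge}.

A ring stands for the following part of an instance. Each level has an
\emph{out-gadget}, consisting of its out-trees, an \emph{apex} at which all
their arcs end, and a \emph{base} at which all their root edges end. The
base may have degree~0. The \emph{in-gadget} is formed from the in-trees in
the same way. One pipe matches the two bases of each level. Another matches
the apex of the out-gadget of $V_i$ with the apex of the in-gadget of
$V_{i+1}$. Tree vertices of degree at least~3 are matched with vertices
outside the ring.

The \emph{loss} $\lambda(N)$ of a gadget $N$ is the degree of its apex
minus the degree of its base. A tree with $d$ arcs contributes $d-1$ to the
loss if it has a root edge, and $d$ otherwise. Together
with~\eqref{eq:tree}, this shows that
\begin{equation}\label{eq:loss}
  \text{the tree vertices of $N$ have total weight at most $\lambda(N)$ and
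  degrees at most $\lambda(N)+2$.}
\end{equation}
A gadget of loss~0 is a bundle of parallel paths from apex to base.

We now move all heavy pipes into rings. Call $u$ and $v$ \emph{mates} if
$t(u,v)>\Delta/2+1$. A vertex $u$ has at most one mate, since two vertices
of degrees $t_1,t_2$ in its embedding trees force
$\deg(u)\ge t_1+t_2-2$. Thus heavy pipes and pairs of mates form
alternating cycles, and alternating paths that begin and end with a pipe.
We call these \emph{chains} and orient each of them.

Apply \expose to every heavy vertex, using its embedding trees. For mates
$u,v$, the two tree vertices that represent this pair in the old graph are
now twins. Applying \shortcut to these twins matches their copies, which
become the bases of the new components of $u$ and $v$. After subdividing
edges between apex and base, these components are the two gadgets of a
level. Its through vertices are the strands between $u$ and $v$, and its
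other vertices are the remaining blocks at $u$ and at $v$.

The two end vertices of a path have no mates. Their new components are the
\emph{end gadgets}. We give them bases of degree~0 and combine them into
one \emph{end level} without through vertices. In this way every chain
becomes a ring.

\begin{lemma}\label{lem:rings}
  This construction is a primitive and yields an equivalent instance. The
  rings have $M$ arcs in total, and all heavy vertices are apexes or bases.
  Outside the rings, the non-plain large vertices are exactly the light
  non-plain large vertices of the given instance. The gadget of a heavy
  vertex $u$ has loss~$0$ if $u$ was plain, and loss less than $\Delta/2-1$
  unless it is an end gadget.
\end{lemma}
\begin{proof}
  Use Lemmas~\ref{lem:stable} and~\ref{lem:basic}. A heavy vertex of an
  embedding tree represents a pair of mates, so it is removed by \shortcut
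  and its copy is a base. If $u$ has mate $v$, its gadget has loss
  $\deg(u)-t(u,v)$. The partner of a plain heavy vertex is its mate.
\end{proof}

\subsection{The Derive Operation}

Let $\Gamma$ be any digraph whose arcs have distinct integer names. Relate
two arcs if they have the same tail or the same head. The classes of the
generated equivalence relation are the \emph{clumps}. The
\emph{derivative} $D\Gamma$ has the clumps as vertices. For each through
vertex $x$ of $\Gamma$, it has an arc from the clump of the in-arcs of $x$
to the clump of the out-arcs of $x$. This arc is named after the smallest
out-arc of $x$. Thus the arcs of $D\Gamma$ form a subset of those of
$\Gamma$. In a ring, arcs keep their layer, and the clumps of $E_i$ form
level $i+1$ of $D\Gamma$.

The operation \derive replaces a ring on $\Gamma$ by a ring on $D\Gamma$
and some further components. It acts on all layers simultaneously. At layer
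$E_i$, the out-gadget $N^+$ of $V_i$ \emph{meets} the in-gadget $N^-$ of
$V_{i+1}$, and the two are replaced by the gadgets of the new level $i+1$.
Let $e=|E_i|$, let $a$ and $b$ be the numbers of through vertices in $V_i$
and $V_{i+1}$, and let $t$ be the number of through vertices in the new
level.

The meeting is \emph{idle} if one of the two gadgets has loss~0. Such a
gadget only passes a rotation from one pipe to the next. We move it to the
other side of the second gadget, adjusting its number of paths. The second
gadget keeps its trees, which correspond to the clumps.

Otherwise the meeting is \emph{active}. For each clump $C$ we then create a
component, the \emph{offshoot} of $C$, as follows.
\begin{enumerate}
\item Take the old trees that carry the arcs of $C$ and connect them by
  these arcs. Their vertices keep their pipes and are called
  \emph{inlets}.
\item Let the root edges of the out-trees, if any, end in a new vertex
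  $C^-$. Let the root edges of the in-trees, if any, end in a new vertex
  $C^+$. These two vertices are the \emph{outlets}. Their edges correspond
  to the in-arcs and to the out-arcs of $C$ in $D\Gamma$, respectively.
\item If both outlets exist, each gets a root edge. If $t\ge2$, this is one
  common edge $C^-C^+$. If $t=1$, the root edge of each outlet ends in a
  new vertex that subdivides another edge of this outlet.
\end{enumerate}
In the new ring, the in-tree and the out-tree of $C$ are single vertices,
matched with $C^-$ and $C^+$. An offshoot stays connected when any of its
outlets are deleted. The offshoot of a clump with a single arc is planar
and has no pipe of degree at least~3, so we omit it.

\begin{lemma}\label{lem:derive}
  \derive yields an equivalent instance.
\end{lemma}
\begin{proof}
  Let $p$ and $q$ be the bases of $N^+$ and $N^-$. We show that each
  meeting preserves the set of jointly realizable rotations of $p$, $q$ and
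  the old tree vertices, where $p$ and $q$ become the new apexes. This is
  clear for an idle meeting, so consider an active one.

  First join $N^+$ and $N^-$ at their apexes into a graph $J$. Both gadgets
  are forests without their apexes. In any embedding of $J$, contracting
  the components of these two forests leaves a bipartite graph in which
  every edge crosses the cut. This embedding can be split, and hence so can
  the embedding of $J$. Thus the join is an equivalence.

  The components of $J-\{p,q\}$ correspond to the clumps. Those adjacent to
  $p$ but not to $q$ each determine one block at $p$. The $t$ clumps
  adjacent to both determine one further block at $p$ if $t\ge1$. In this
  block, the edges from $p$ to any one clump are consecutive in every
  embedding. This is trivial for $t=1$. For $t\ge2$ it holds because the
  clump is connected and the other clumps are connected through $q$. So we
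  may \expose $p$ with the forest that has one vertex $C^-$ for each
  adjacent clump $C$, where those of the $t$ through clumps are adjacent to
  one more vertex $p^*$. In the same way we expose $q$, with vertices $C^+$
  and $q^*$. The two new components are the gadgets of the new level. Their
  bases are the copies of $p^*$ and $q^*$.

  What remains of $J$ are the offshoots of the other clumps and one
  component in which the $t$ through clumps run in parallel from $p^*$ to
  $q^*$, each attached by one edge at either end. Let $t\ge2$. A rotation
  system of this component is planar if and only if $p^*$ and $q^*$ have
  opposite rotations and each strand is planar after the rest is replaced
  by a single edge. So we may replace the component by its offshoots and
  match the two bases directly. Let $t=1$. Then the root edges are pendant,
  both at the outlets and at their copies, and their positions in the
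  rotations are unconstrained. We may therefore place each next to a chosen
  edge of its outlet and attach it there.
\end{proof}

We regard the new in-gadget as a later state of $N^-$ and the new
out-gadget as a later state of $N^+$: the two have passed each other. Let
$\Gamma_0$ be the union of the digraphs of all rings, let
$\Gamma_s=D^s\Gamma_0$ be the digraph at \emph{time} $s$, and let
$\delta_s=|E(\Gamma_s)|-|E(\Gamma_{s+1})|$. The losses of all gadgets at
time $s$ sum to $2\delta_s$.

\begin{lemma}\label{lem:count}
  The following statements hold.
  \begin{enumerate}
  \item[(i)] The loss of a gadget never increases, and a base of degree~$0$
    keeps degree~$0$. In a meeting, the degree of each apex drops by the
    loss of the other gadget.
  \item[(ii)] The irregular vertices of $\Gamma_s$ have total degree at
    most $6\delta_s$.
  \item[(iii)] We have $\sum_s\delta_s\le M$, and
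    $\sum_{j\ge1}\delta_{jr}\le M/r$ for every integer $r\ge1$. All
    vertices of $\Gamma_M$ are regular.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A clump is a connected bipartite graph on its tails and heads. If $a'$ of
  its tails and $b'$ of its heads are through vertices, it has at least
  $a'+b'-1$ arcs, and at least $a'+b'$ arcs if $a'b'=0$. Summing over a
  layer gives $e\ge a+b-t$. The in-gadget changes from apex degree $e$ and
  loss $e-b$ to apex degree $a$ and loss $a-t$. The out-gadget changes from
  $e$ and $e-a$ to $b$ and $b-t$. As $t\le\min\{a,b\}$, this proves~(i).

  The number $2\delta_s$ is the sum of $\deg(x)-2$ over the through
  vertices plus the sum of $\deg(x)$ over all other vertices. An irregular
  vertex contributes at least $\deg(x)/3$, which proves~(ii). The sum
  $\sum_s\delta_s$ telescopes, and $\delta_s$ is non-increasing by~(i).
  This gives both bounds in~(iii) and $\delta_M=0$.
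\end{proof}

\subsection{Computing All Derivatives}\label{sec:trace}

We want the outcome of $M$ applications of \derive without performing them
in sequence. We first show how to jump ahead.

\begin{lemma}\label{lem:jump}
  For a digraph $\Gamma$ and $r\ge1$, the digraph $D^r\Gamma$ with its arc
  names can be computed by $O(1+\log r)$ primitives on inputs of size
  $O(|E(\Gamma)|)$.
\end{lemma}
\begin{proof}
  Unroll $\Gamma$: for each arc $f$ from $x$ to $y$ and each
  $j\in\mathbb Z$, take an arc $(f,j)$ of \emph{index} $j$ from $(x,j)$ to
  $(y,j+1)$. The \emph{window} $[g,h]$ consists of the arcs with indices
  $g,\dots,h$. Its \emph{components} are formed by connecting these arcs at
  the vertices $(x,j)$ with $g<j\le h$. A component is \emph{spanning} if
  it contains arcs of index $g$ and of index $h$. We identify windows that
  differ by a shift, and claim the following.

  \emph{The arcs of $D^r\Gamma$ are the spanning components of $[0,r]$,
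  each named after its smallest arc of index $r$. The vertices are the
  components of $[0,r+1]$ that contain a spanning component of $[0,r]$ or
  of $[1,r+1]$. The former are the in-arcs of the vertex and the latter its
  out-arcs.}

  For $r=0$ this is immediate. Assume it for $r$. A component of $[0,r+1]$
  contains spanning components of both smaller windows if and only if it is
  spanning. So the arcs of $D^{r+1}\Gamma$ are as claimed. A non-spanning
  component of $[1,r+1]$ that contains an arc of index $r+1$ is also a
  component of $[0,r+1]$. Hence, in a spanning component of $[0,r+1]$, all
  arcs of index $r+1$ belong to out-arcs, and the names are as claimed.

  Two spanning components of $[0,r]$ have the same head if and only if they
  are connected in $[0,r+1]$, and the same tail if and only if they are
  connected in $[-1,r]$. A walk in $[-1,r+1]$ passes through a spanning
  component of $[0,r]$ between any visit to a vertex $(x,0)$ and any visit
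  to a vertex $(y,r+1)$. Cutting it there shows that two arcs of
  $D^r\Gamma$ are in the same clump if and only if they are connected in
  $[-1,r+1]$. The through tails of this clump are the spanning components
  of $[-1,r]$ in that component, and the through heads are those of
  $[0,r+1]$. Shifting by one gives the claim for $r+1$.

  Let $\Pi_r$ be the partition of the arcs of indices $0$ and $r$ by the
  components of $[0,r]$. One computation of connected components yields
  $\Pi_{r+r'}$ from $\Pi_r$ and $\Pi_{r'}$. So repeated squaring gives
  $\Pi_r$ and $\Pi_{r+1}$. The first lists the arcs of $D^r\Gamma$. The
  second gives the head of each of them through one of its arcs of lowest
  index, and the tail through one of its arcs of highest index.
\end{proof}

The \emph{trace} lists, for every time $s$, the arcs of $\Gamma_s$ with an
irregular end, together with their ends, their clumps, and the names in
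$\Gamma_{s+1}$ of those ends that are through vertices. It contains every
clump with at least two arcs. By Lemma~\ref{lem:count}, it has size $O(M)$.

\begin{lemma}\label{lem:trace}
  The trace can be computed in $O(\log^3M)$ time with $O(M)$ processors.
\end{lemma}
\begin{proof}
  The \emph{depth} of an arc $f$ is the supremum of the lengths of directed
  walks that end with $f$ and visit only regular vertices. It is $0$ if $f$
  has an irregular end. If $f_1,\dots,f_k$ is such a walk in $\Gamma$, then
  $f_2,\dots,f_k$ is such a walk in $D\Gamma$, with vertices
  $\{f_1\},\dots,\{f_k\}$. So a derivative decreases depths by at most~1.

  For a set $Z$ of arcs of depth at least~2, let $\Gamma/Z$ arise by
  contracting $Z$, where cycles contained in $Z$ disappear. Then, including
  names,
  \begin{equation}\label{eq:commute}
    D(\Gamma/Z)=(D\Gamma)/Z.
  \end{equation}
  Indeed, a maximal path $f_1,\dots,f_k$ in $Z$ is preceded by an arc
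  $f_0\notin Z$ with two regular ends and followed by an arc
  $f_{k+1}\notin Z$. In $D\Gamma$, the arcs $f_0,\dots,f_{k+1}$ follow each
  other at the regular vertices $\{f_0\},\dots,\{f_k\}$. In $D(\Gamma/Z)$,
  the arc $f_{k+1}$ follows $f_0$ at the regular vertex $\{f_0\}$. Cycles
  in $Z$ are their own derivatives, and nothing else differs.

  Let $R$ be the least power of two with $R\ge M$. For $r=R,R/2,\dots,1$
  and every multiple $s<R$ of $r$, we compute a \emph{sketch} $\Gamma_s/Z$.
  Here all arcs of $Z$ have depth greater than $r$ in $\Gamma_s$, and the
  sketch itself has no arc of depth greater than $r$.

  A sketch decomposes into directed paths between irregular vertices. There
  are at most $6\delta_s$ such paths, each with at most $r+2$ arcs. By
  Lemma~\ref{lem:count}, the sketches for one value of $r$ therefore have
  at most $M+\sum_{j\ge1}6(r+2)\delta_{jr}=O(M)$ arcs in total.

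  For $r=R$, we contract the arcs of depth greater than $R$ in $\Gamma_0$.
  To pass from $r$ to $r/2$, apply $D^{r/2}$ to all sketches in parallel,
  using Lemma~\ref{lem:jump}. By~\eqref{eq:commute}, this turns
  $\Gamma_s/Z$ into $\Gamma_{s+r/2}/Z$, and the arcs of $Z$ still have
  depth greater than $r/2$. In both digraphs, contract all remaining arcs
  of depth greater than $r/2$. This is allowed, because depths in a
  contracted digraph are at most the true depths.

  Each of the $O(\log M)$ steps takes $O(\log^2M)$ time. For $r=1$, no arc
  with an irregular end has been contracted, and neither has any arc that
  directly follows one with an irregular tail. So the trace can be read off
  the sketches.
\end{proof}

\begin{lemma}\label{lem:dissolve}
  Given the trace, a primitive either correctly rejects or replaces the
  rings by the offshoots of all times, which have total size $O(M)$. The
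  resulting instance is equivalent and normal.
\end{lemma}
\begin{proof}
  An arc disappears only at a time when its tail is irregular. So the trace
  gives the lifetime of every arc, and after sorting we can find the size
  of any layer at any time by binary search. This yields $e,a,b,t$ for the
  meeting of each listed clump. Hence we know whether the meeting is active
  and, if so, the shape of the offshoot.

  A tree with at least two arcs belongs to an irregular vertex. It passes
  unchanged through idle meetings, during which its arcs are listed. Since
  $\Gamma_M$ has only regular vertices, it eventually enters an offshoot.
  Pointer jumping along its arcs finds this offshoot and the bijections of
  the pipes. Trees with one arc have no vertex of degree at least~3 and can
  be ignored.

  At time $M$ all gadgets have loss~0, and the rings are no longer tied to
  the rest of the instance. Such a ring has a valid embedding if and only
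  if the permutation obtained by going once around it preserves a cyclic
  order. We test this and delete the rings. Equivalence follows from
  Lemma~\ref{lem:derive}.
\end{proof}

\subsection{Bounding Degrees and Potential}\label{sec:potential}

An offshoot has \emph{time} $s$ if it stems from a clump of $\Gamma_s$. A
pipe between two offshoots leads from an outlet to an inlet of a later
time. When we refine such a pipe with a proper tree, we call the new
vertices outlets and inlets accordingly. By~\eqref{eq:tree}, this does not
increase the total weight on either side. Moreover, outlets are still not
cut-vertices, since every branch of the tree is attached to the connected
rest of the offshoot.

\begin{lemma}\label{lem:light}
  A primitive refines the pipes between offshoots so that all vertices are
  light.
\end{lemma}
\begin{proof}
  By~\eqref{eq:loss} and Lemmas~\ref{lem:rings} and~\ref{lem:count}(i), a
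  heavy tree vertex can only occur in a later state of an end gadget. The
  base of such a gadget has degree~0, so every offshoot of its meetings has
  at most one outlet. The heavy pipes thus form a forest on the offshoots,
  directed towards its roots.

  For a heavy pipe $\rho$, join the offshoot of its outlet and all
  offshoots upstream of it in this forest along the heavy pipes between
  them. Delete the outlet of $\rho$ and call the result $H_\rho$. This
  graph is connected, because each offshoot is connected without its
  outlet. Its vertices are light. Every valid embedding yields an embedding
  of $H_\rho$ together with the outlet. Hence the rotation at $\rho$ fits
  every subtree of $H_\rho$ that contains all neighbors of the outlet. We
  take a minimal such subtree, suppress its vertices of degree~2, and
  refine $\rho$ with the resulting proper tree.

  To find all these trees at once, join along all heavy pipes. Give each
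  edge the latest time of an offshoot that contributes to it, and compute a
  minimum spanning forest. If the outlet of $\rho$ has time $s$, then
  $H_\rho$ is a component of the subgraph of edges with time at most $s$.
  So the forest contains a spanning tree of every $H_\rho$. The tree for
  $\rho$ is obtained with $O(\deg(\rho))$ processors by sorting the
  neighbors of the outlet along an Euler tour and taking lowest common
  ancestors of consecutive ones.
\end{proof}

At this point all inlets and all outlets may contribute to the potential.
We can afford the inlets, but must make most outlets plain. The
\emph{epoch} of an offshoot of time $s$ is $\lfloor s/K\rfloor$. A pipe
between offshoots is \emph{short} if both have the same epoch, and
\emph{long} otherwise. We perform rounds $k=0,\dots,K-1$. In round $k$ we
consider all offshoots of time $s\equiv k\pmod K$. Each short pipe with a
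large outlet in one of them is refined with the embedding tree of that
outlet. After the last round we test planarity and apply \shortcut to all
twins. This completes the phase.

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
  All steps preserve equivalence. The result is normal, has no twins, and
  has only light vertices. The offshoots have size $O(M)$, and each of
  their pipes goes through at most two stages of refinement. With
  Lemma~\ref{lem:size}, it follows that $O(\Phi)$ edges are added.

  By Lemma~\ref{lem:stable}, the large outlets of short pipes are plain
  after the round in which their offshoot is considered. Later rounds do
  not change this offshoot, since the short pipes into it come from earlier
  times of the same epoch. By Lemma~\ref{lem:rings}, only three kinds of
  vertices can thus contribute to the new potential $\Phi'$: the old light
  non-plain vertices, the inlets, and the outlets of long pipes.

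  By~\eqref{eq:loss}, the inlets of an active meeting have total weight at
  most $\lambda(N^+)+\lambda(N^-)$. By Lemma~\ref{lem:count}(i), this is
  exactly the amount by which the two apex degrees drop together. Apex
  degrees never increase, and a gadget of initial loss~0 takes part in no
  active meeting. Hence the total weight of all inlets is at most
  $\sum_{u\in U}\deg(u)=\sum_{u\in U}\|u\|+3|U|$, where $U$ is the set of
  non-plain heavy vertices of the given instance. Lemma~\ref{lem:size}
  gives $|U|\le16\Phi/\Delta$.

  Before refinement, the inlet of a long pipe is a tree vertex of a ring at
  some time $jK$ with $j\ge1$. By~\eqref{eq:loss} and
  Lemma~\ref{lem:count}(iii), the outlets of long pipes therefore have
  total weight at most $\sum_{j\ge1}2\delta_{jK}\le2M/K\le8\Phi/K$.
  Altogether,
  \[
    \Phi'\le\Phi+3|U|+8\Phi/K\le(1+48/\Delta+8/K)\,\Phi .
  \]

  The phase consists of Lemma~\ref{lem:trace}, of $K$ primitives on the
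  offshoots, and of $O(1)$ primitives on the whole instance. With $O(m)$
  processors, the last two parts take $O(\log^2m)$ time.
\end{proof}

\subsection{Subcubic Instances}\label{sec:cubic}

The base case is the parity argument of~\cite{BFR,FT}.

\begin{lemma}\label{lem:cubic}
  Solving an instance of maximum degree at most~$3$, including the
  embedding, is a primitive.
\end{lemma}
\begin{proof}
  Compute any embedding. For each vertex of degree~3, a Boolean variable
  says whether its rotation is reversed. The variable of a cut-vertex does
  not affect planarity. Every other such vertex has degree~3 in exactly one
  triconnected component, which is rigid or a bond with three edges and
  thus has two embeddings. So planarity means that the variables belonging
  to each such component are equal. Pipes and cells also state that pairs
  of variables are equal or different. We solve this system along a
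  spanning forest of its constraint graph and check the other constraints.
\end{proof}

\subsection{Constructing an Embedding}\label{sec:embedding}

By Lemma~\ref{lem:basic}, we only have to reverse
Lemma~\ref{lem:dissolve}. A valid embedding of the offshoots prescribes
the rotations of all trees that occur in a ring at any time. We need a
valid embedding of each ring at time~0 with these rotations.

Direct the arcs and root edges in all gadgets along the ring, so that each
has a left and a right \emph{side}. A \emph{tether} is a new edge whose
ends subdivide arcs and are attached on specified sides. A set of tethers,
with the order of their ends along each side, \emph{ties} an embedded
in-gadget if adding it keeps the embedding planar and deleting the apex
then leaves a tree. Here we ignore a base of degree~0, and a gadget without
arcs counts as tied.

\begin{lemma}\label{lem:tether}
  A primitive computes tethers that tie all in-gadgets at time~$0$ in some
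  valid embedding of the rings with the prescribed rotations.
\end{lemma}
\begin{proof}
  We first define the tethers by backward induction on time. At time $M$
  none are needed. Suppose that we have an embedding and tethers at time
  $s+1$, and consider a meeting at time $s$. If it is idle, its in-gadget
  either has loss~0 and needs no tethers, or is unchanged and keeps them.

  If it is active, reversing the proof of Lemma~\ref{lem:derive} gives an
  embedding of $J$. The new in-gadget enters this construction only through
  contractions of trees and joins with disjoint graphs. So its tethers are
  carried along without crossings. They are now attached to the root edges
  at $p$. We modify them in three steps.
  \begin{enumerate}
  \item Slide the tether ends on the left side of the root edge of each
    out-tree along the face boundary onto the left side of its leftmost
    arc, keeping their order. Do the same on the right.
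  \item Take any two arcs that are consecutive around an out-tree, with no
    root edge between them. A \emph{candidate} is a tether between their
    facing sides, drawn close to the tree. Candidates cross neither each
    other nor the earlier tethers, and they connect all in-trees of each
    clump. In each clump, add a minimal set of candidates that connects its
    in-trees, where those with root edges count as already connected.
  \item The in-trees, $q$ and the tethers, with the parts of arcs between
    them, now form a forest. By induction, all clumps with a through tail
    lie in one tree of this forest. If $t\ge1$, this tree also contains $q$
    and all clumps with a through head. If $t=0$, those clumps form a
    separate tree with $q$. Every other clump forms a tree by itself. These
    trees lie in different components of $J$. Choose one arc for each of
    them, and connect the right side of each chosen arc to the left side of
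    the next by a tether. Place these ends nearer to the tails than all
    others. The new tethers are bridges, so planarity is preserved.
  \end{enumerate}
  Now this forest is a single tree $T$. Give the two old apexes the
  rotations determined by the order of the arcs around $T$. The out-gadget
  is planar, since it arises by contracting $T$. The in-gadget with its
  tethers is $T$ plus an apex in the matching order, so it is planar too.
  The rotations of $p$, $q$ and the tree vertices have not changed. This
  completes the induction.

  The choices in steps~2 and~3 depend only on the trace and on the
  prescribed rotations, so we make them for all meetings simultaneously.
  Step~2 concerns only clumps with at least two arcs. In step~3, all clumps
  without a through tail are listed in the trace, and for the remaining
  tree we choose an arc of the layer with the longest lifetime. So there
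  are $O(M)$ tethers.

  In step~1, an end stays on the same side of the arc with the same name,
  unless this arc has an irregular tail at time $s$. In that case the arc
  is listed and its replacement is known. We sort the trace by name and
  time, link each listed side to the next place where it moves, and find
  all positions at time~0 by pointer jumping. Ends on the same side are
  ordered by when they were created.
\end{proof}

\begin{lemma}\label{lem:orders}
  Given these tethers, a primitive computes a valid embedding of the rings
  at time~$0$ with the prescribed rotations.
\end{lemma}
\begin{proof}
  Make the tethers part of the in-trees. The digraph of a ring then has no
  sinks, except for a single sink in its end level if it has one. We know
  the rotations of all trees, and we know that they extend to a valid
  embedding. Any such extension gives the desired embedding once the
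  tethers are deleted.

  Fix an extension for the analysis. Joining the two gadgets of a level at
  their bases and removing discs around the apexes gives a drawing of the
  level in an annulus. Conversely, such a drawing can be split into the two
  gadgets, since each apex with its trees is connected. Gluing the annuli
  gives a drawing on a torus in which each layer crosses a circle. If there
  is an end level, cut the torus open there and cap both ends. Otherwise
  unroll it to an infinite cylinder.

  Consider one circle and the part of the drawing beyond it. A \emph{gap}
  is a segment of the circle between neighboring arcs. We claim that no
  face of this part meets two gaps. A curve in the face between the two
  gaps would separate two arcs that cross the circle. In the capped case
  this is impossible, as both arcs lead to the unique sink. In the infinite
  case one of the arcs would be enclosed in a disc, although it starts an
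  infinite directed path.

  Start on the right side of an arc $f$ at the circle and follow the face
  boundary forward. This walk is determined by the rotations of the trees.
  By the claim, if it returns to the circle, it first does so at the right
  neighbor of $f$. We compute all first returns as follows. Each face
  boundary of the finite digraph is a closed walk. Write it down twice,
  count forward arcs as $+1$ and backward arcs as $-1$, and find for each
  forward arc the next return of the prefix sum to its previous value. A
  first return, if any, occurs within one round, and sorting finds it. If
  all walks return, as they do in the capped case, we know the order of
  every layer.

  Otherwise call the gap to the right of $f$ \emph{open} if the walk from
  $f$ never returns. This walk crosses the next circle a last time, at an
  open gap. By the claim for the next circle, the two gaps lie in a common
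  face of the annulus between the circles. Distinct open gaps lie in
  distinct faces, so this map from open gaps to open gaps is injective. By
  periodicity it is bijective.

  The open gaps thus divide each layer into \emph{intervals}, whose
  internal orders we know. Curves between corresponding open gaps divide
  each annulus into discs, each of which connects one interval to one
  interval of the next layer. We know which one, because every arc leads to
  a through vertex. Going once around the ring gives a permutation of the
  intervals of one layer, and it preserves their true cyclic order. Choose
  any cyclic order that it preserves, and transport it to the other layers.
  Placing the discs side by side in this order gives planar drawings of all
  levels that agree on the layers.

  In both cases, the orders of the layers are the rotations of the apexes.
  They determine the cyclic orders of the through vertices, which are the
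  rotations of the bases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Make the instance normal, test planarity, and apply \shortcut to all
  twins. The potential is then $O(m)$. Each phase at least halves
  $\Delta-2$. So there are at most $\log_2m\le K$ phases, and the values
  $1/\Delta$ of all phases sum to at most~1. The product of the factors
  $1+48/\Delta+8/K$ is therefore bounded by an absolute constant. Hence the
  potential stays $O(m)$ and the number of edges stays $O(m\log m)$, so
  Lemma~\ref{lem:phase} applies throughout. The phases take $O(\log^4m)$
  time, and Lemma~\ref{lem:cubic} solves the final instance.

  If it is positive, we undo the phases in reverse order with
  Lemmas~\ref{lem:basic}, \ref{lem:tether} and~\ref{lem:orders}. This takes
  $O(\log^2m)$ time per phase.
\end{proof}

\section{Applications}

For a clustered graph, let $n$ be the total number of vertices, edges and
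clusters. Let $d$ be the number of pairs of an edge and a cluster that
contains exactly one of its ends. Thus $n+d$ is the combinatorial size of a
c-planar drawing, and $d=O(n)$ for flat clusterings.

\begin{theorem}\label{thm:applications}
  Each of the following problems can be solved deterministically in
  $O(\log^4N)$ time with $O(N)$ processors, including the computation of
  rotation systems that describe a solution.
  \begin{enumerate}
  \item[(i)] \cplan, with $N=n+d$.
  \item[(ii)] SEFE of two graphs with a connected shared graph,
    \textsc{Partially PQ-constrained Planarity}, and \textsc{Atomic
    Embeddability}, where $N$ is the size of the input.
  \item[(iii)] \textsc{Thickenability}, that is, embeddability of a
    simplicial 2-complex with $N$ simplices into some orientable
    3-manifold.
  \end{enumerate}
\end{theorem}
\begin{proof}
  For (i) and (ii), the reductions of~\cite[Section~4]{BFR} give equivalent
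  instances of \sync of size $O(N)$, whose valid embeddings contain the
  required rotations. We check that they are primitives.

  For (i), the instance consists of the skeletons of the
  CD-tree~\cite{BRcd}, with a pipe for each edge of the cluster tree. An
  edge of the graph contributes one edge to each skeleton on the path
  between its ends in the cluster tree. Lowest common ancestors give the
  lengths of these paths, and prefix sums assign one processor to each
  position on them. Each processor finds its node by jump pointers.

  For SEFE, each shared vertex is represented by a bond on its shared
  edges, with pendant edges for the exclusive ones, and the two poles are
  matched with the two copies of the vertex. For PQ-constraints, a vertex
  is matched with a new vertex that is attached to the leaves of its
  constraint tree and to pendant edges. For \textsc{Atomic Embeddability},
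  the instance consists of the local graphs of the atoms. These
  constructions are local up to sorting.

  For (iii), take the disjoint union of the links of all vertices. An edge
  of the complex appears as a vertex in two links, and we match these two
  vertices through the triangles that contain the edge. By Neuwirth's
  criterion~\cite{Neuwirth}, as stated in~\cite{FT}, the complex is
  thickenable if and only if the links have planar embeddings in which all
  these pairs have opposite rotations.
\end{proof}

\section{Comparison with the Sequential Algorithms}\label{sec:comparison}

Our basic operations come from Bl\"asius, Fink and Rutter~\cite{BFR}.
\refine is their \texttt{PropagatePQ}, applied with any tree that fits.
\expose combines it with their encapsulation, and \shortcut performs many
instances of two cases of their \texttt{SimplifyMatching}. An active meeting
rests on their observation that every embedding of a bipartite graph can be
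split. Reducing the maximum degree globally is the strategy of Fulek and
T\'oth~\cite{FT} and of Carmesin~\cite{Carmesin}. Chains of pipes also
occur in these works and, as ropes, in~\cite{FPR}.

The difference lies in how the steps are scheduled. The sequential
algorithm uses embedding trees to choose its next step, so it has to finish
a step before it knows the next one. Within a ring, our steps are chosen by
connectivity alone, and connectivity over long distances can be computed by
repeated squaring. Once the rings are formed, embedding trees serve only to
keep the instance small. For this purpose it is enough to propagate them
over $O(\log m)$ steps.

\section{Conclusion}

\sync can be solved, with an embedding, in polylogarithmic time on linearly
many processors. Up to polylogarithmic factors, it and the problems of
Theorem~\ref{thm:applications} are therefore no more expensive than
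planarity, in both work and depth.

Our result does not cover SEFE with a disconnected shared graph. The
algorithm of~\cite{FPR} attaches additional constraints to pipes, and we
have not shown that \derive can maintain them. For deeply nested clusters,
our processor bound depends on $d$, which can be quadratic in $n$. Finally,
we do not know whether \sync can be decided in logarithmic space.

\begin{thebibliography}{99}\small

\bibitem{AFT} H.~A. Akitaya, R.~Fulek, and C.~D. T\'oth.
Recognizing weak embeddings of graphs.
\emph{ACM Trans. Algorithms}, 15(4), 2019.

\bibitem{AS} B.~Awerbuch and Y.~Shiloach.
New connectivity and MSF algorithms for shuffle-exchange network and PRAM.
\emph{IEEE Trans. Comput.}, 36(10):1258--1263, 1987.

\bibitem{BFR} T.~Bl\"asius, S.~D. Fink, and I.~Rutter.
Synchronized planarity with applications to constrained planarity problems.
In \emph{Proc. ESA}, 2021. Numbering as in arXiv:2007.15362.

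\bibitem{BRcd} T.~Bl\"asius and I.~Rutter.
A new perspective on clustered planarity as a combinatorial embedding problem.
\emph{Theoret. Comput. Sci.}, 609:306--315, 2016.

\bibitem{BR} T.~Bl\"asius and I.~Rutter.
Simultaneous PQ-ordering with applications to constrained embedding problems.
\emph{ACM Trans. Algorithms}, 12(2), 2016.

\bibitem{Carmesin} J.~Carmesin.
Embedding simply connected 2-complexes in 3-space -- V. A refined
Kuratowski-type characterisation. arXiv:1709.04659, 2017.

\bibitem{CMO} E.~W. Chambers, E.~Munch, and T.~Ophelders.
A family of metrics from the truncated smoothing of Reeb graphs.
arXiv:2007.07795, 2020.

\bibitem{CDPP} P.~F. Cortese, G.~Di~Battista, M.~Patrignani, and M.~Pizzonia.
On embedding a cycle in a plane graph.
\emph{Discrete Math.}, 309(7), 2009.

\bibitem{Dahlhaus} E.~Dahlhaus.
A linear time algorithm to recognize clustered planar graphs and its
parallelization. In \emph{Proc. LATIN}, LNCS 1380, pages 239--248, 1998.

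\bibitem{dSMP} V.~de~Silva, E.~Munch, and A.~Patel.
Categorified Reeb graphs. arXiv:1501.04147, 2015.

\bibitem{FCE} Q.-W. Feng, R.~F. Cohen, and P.~Eades.
Planarity for clustered graphs.
In \emph{Proc. ESA}, LNCS 979, pages 213--226, 1995.

\bibitem{FPR} S.~D. Fink, M.~Pfretzschner, and I.~Rutter.
A polynomial-time algorithm for 2-SEFE. arXiv:2612.28657, 2026.

\bibitem{FR} S.~D. Fink and I.~Rutter.
Maintaining triconnected components under node expansion.
arXiv:2301.03972, 2023.

\bibitem{FK} R.~Fulek and J.~Kyn\v{c}l.
Hanani--Tutte for approximating maps of graphs.
In \emph{Proc. SoCG}, 2018.

\bibitem{FT} R.~Fulek and C.~D. T\'oth.
Atomic embeddability, clustered planarity, and thickenability.
In \emph{Proc. SODA}, pages 2876--2895, 2020.

\bibitem{FRT} D.~Fussell, V.~Ramachandran, and R.~Thurimella.
Finding triconnected components by local replacement.
\emph{SIAM J. Comput.}, 22(3):587--616, 1993.

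\bibitem{JaJa} J.~J\'aJ\'a.
\emph{An Introduction to Parallel Algorithms}. Addison-Wesley, 1992.

\bibitem{JS} J.~Ja'Ja' and J.~Simon.
Parallel algorithms in graph theory: planarity testing.
\emph{SIAM J. Comput.}, 11(2), 1982.

\bibitem{KR} P.~N. Klein and J.~H. Reif.
An efficient parallel algorithm for planarity.
\emph{J. Comput. Syst. Sci.}, 37(2), 1988.

\bibitem{Lengauer} T.~Lengauer.
Hierarchical planarity testing algorithms.
\emph{J. ACM}, 36(3):474--509, 1989.

\bibitem{Minc} P.~Minc.
Embedding of simplicial arcs into the plane.
\emph{Topology Proc.}, 22, 1997.

\bibitem{Neuwirth} L.~Neuwirth.
An algorithm for the construction of 3-manifolds from 2-complexes.
\emph{Math. Proc. Cambridge Philos. Soc.}, 64(3):603--614, 1968.

\bibitem{RR} V.~Ramachandran and J.~H. Reif.
Planarity testing in parallel.
\emph{J. Comput. Syst. Sci.}, 49(3), 1994.

\bibitem{Skopenkov} M.~Skopenkov.
On approximability by embeddings of cycles in the plane.
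\emph{Topology Appl.}, 134(1), 2003.

\bibitem{TV} R.~E. Tarjan and U.~Vishkin.
An efficient parallel biconnectivity algorithm.
\emph{SIAM J. Comput.}, 14(4), 1985.

\end{thebibliography}

\end{document}
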